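\documentclass[10pt]{amsart}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{bgit}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Bounded geodesic images without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the bounded geodesic image theorem of Masur and Minsky by surgering a
geodesic along a single arc, two edges at a time. The argument uses neither the
hyperbolicity of the curve graph nor any family of quasigeodesics. It covers
closed and punctured surfaces together, and it bounds the diameter of the image
by $32$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures, where
$3g-3+p\geq 2$. Call a disc in $S$ \textit{small} if it contains at most one
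puncture. A simple closed curve is \textit{essential} if it bounds no small disc,
and a \textit{curve} is an isotopy class of these. We fix a complete hyperbolic
metric of finite area on $S$ and represent curves by geodesics unless we say
otherwise. The \textit{curve graph} $\mathcal{C}(S)$ has the curves as vertices,
with an edge for each disjoint pair. Its path metric is $d_S$, and
$i(\cdot,\cdot)$ is the geometric intersection number.

A \textit{subsurface} is a connected proper subsurface $Y\subset S$ whose boundary
curves are essential; it may contain punctures. If $Y$ is not an annulus, we
identify its interior with a component of the complement of the geodesics
$\partial Y$. The graph $\mathcal{AC}(Y)$ has as vertices the isotopy classes of
essential arcs and curves of $Y$, and edges record disjointness. The
\textit{projection} $\pi_Y(x)$ of a curve $x$ is the set of components of $x$ in
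the interior of $Y$.

If $Y$ is an annulus, then $\partial Y$ stands for its core, and $S_Y$ is the
corresponding annular cover of $S$, compactified by its two circles at infinity.
The vertices of $\mathcal{AC}(Y)$ are now the arcs joining these circles, up to
isotopy fixing endpoints, and edges again record disjointness. The set $\pi_Y(x)$
consists of the lifts of $x$ that cross the core of $S_Y$.

In both cases $x$ \textit{cuts} $Y$ if $\pi_Y(x)\neq\emptyset$. For a set $A$ of
curves, $d_Y(A)$ is the diameter of $\bigcup_{x\in A}\pi_Y(x)$ in
$\mathcal{AC}(Y)$. We abbreviate $d_Y(\{x,y\})$ to $d_Y(x,y)$; this satisfies the
triangle inequality on curves that cut $Y$. We need only three elementary facts
about these graphs.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item If $x,y$ cut $Y$ and $d_S(x,y)\leq 1$, then $d_Y(x,y)\leq 1$.
\item Any two curves satisfy $d_S(x,y)\leq i(x,y)+1$.
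\item Two arcs in $\mathcal{AC}(Y)$ that have distinct endpoints and cross $k$
times are at distance at most $k+1$.
\end{enumerate}
\end{lem}

Part (1) is clear from the definitions, and (2) is \cite[Lemma 1.1]{Bow06}.
Part (3) is the usual induction on $k$, in which one arc is replaced by a disjoint
arc that crosses the other fewer times; see \cite{Hatcher} and
\cite[Section 2]{MM00}.

Our aim is the bounded geodesic image theorem \cite[Theorem 3.1]{MM00}, in the
following uniform form.

\begin{mainthm}
Let $Y$ be a subsurface of $S$, and let $g$ be a geodesic in $\mathcal{C}(S)$ all
of whose vertices cut $Y$. Then $d_Y(g)\leq 32$.
\end{mainthm}

The original proof of Masur and Minsky uses quadratic differentials, and its bound
depends on $S$. Webb \cite{Webb} gave a combinatorial proof, adapting a surgery of
Leasure \cite{Leasure} to build quasigeodesics with bounded projection. His bound
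depends only on a hyperbolicity constant for $\mathcal{C}(S)$, which can be chosen
independently of $S$; see for instance \cite{HPW}. Webb's thesis \cite{WebbThesis}
uses unicorn arcs to obtain the bounds $62$ for annuli and $50$ otherwise, as
reported in \cite{Jin}. For closed surfaces, bicorn curves give the bound $44$
(Jin \cite{Jin}), and the bounds $52$ for annuli and $32$ otherwise
(Katayama--Kuno \cite{KK}, who also treat non-orientable surfaces). Jin also
mentions an unpublished proof of Leininger, which we have not seen.

Each of these combinatorial proofs needs to know that an auxiliary path stays close
to a geodesic, and that triangles are slim. This comes either from hyperbolicity or
from the main steps of its proof. We avoid both requirements. The new point is
Proposition \ref{surgery}: if a geodesic is surgered at every \emph{second}
vertex, then its length grows by at most an additive constant. It follows directly
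that a ball which stays away from $\partial Y$ has bounded projection
(Lemma \ref{ball}), and two such balls cover all but a short piece of any geodesic
segment.

Several ingredients have earlier sources. Surgering the vertices of a geodesic
along a fixed curve is the idea of \cite{Leasure,Webb}, and surgery along an arc
issuing from a puncture goes back to Hatcher \cite{Hatcher}. On a closed surface
our ``closings'' are bicorns in the sense of Przytycki--Sisto \cite{PS}, and
Lemma \ref{stop} is a lopsided variant of their slimness lemma
\cite[Lemma 2.6]{PS}. Its use of two loops to get around punctures parallels
Case~2 of Webb's surgery. The count in the annular cover is of a familiar kind;
compare \cite[Section 10]{MS}. Passing from balls to geodesics is the standard
argument for strongly contracting projections; see \cite[Section 2]{ACT}. We do not
discuss the variant for markings in \cite[Section 4]{Webb}.

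\section{Returns and surgery}

\subsection{Returns}

Fix a \textit{stem} $b$. If $S$ is closed, this means an embedded geodesic segment
that lies on no curve. If $S$ is punctured, it means an embedded geodesic ray that
runs out a cusp. A regular neighbourhood $D$ of $b$ is a small disc, containing the
puncture at the end of $b$ if there is one. We always take $D$ thin, so that each
curve under discussion passes through $D$ once for each of its points on $b$.

\begin{defn}
Let $x$ be a curve that meets $b$. A \textit{return} of $x$ is a component $e$ of
$x-b$. A \textit{closing} of $e$ is an essential boundary curve of a regular
neighbourhood of $b\cup e$.
\end{defn}

Returns are open arcs, and a curve disjoint from $b$ has none. A closing of $e$ is
isotopic to the union of $e-D$ with an arc of $\partial D$.

\begin{lem}\label{close}
Every return has a closing. If $e$ and $f$ are disjoint returns, with closings $c$
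and $c'$, then $d_S(c,c')\leq 2$.
\end{lem}

\begin{proof}
Observe that if a connected regular neighbourhood $N$ has no essential boundary
curve, then either $N$ lies in a small disc, or $S$ is obtained by capping off $N$
with small discs.

Let $e$ be a return of $x$. A regular neighbourhood of $b\cup e$ is an annulus with
at most one puncture, and $S$ is not a sphere with three or fewer punctures. So if
$e$ has no closing, then $b\cup e$ lies in a small disc. When $S$ is closed, this
disc lifts to $\mathbb{H}^2$ and we find two distinct geodesics that meet twice,
which is absurd. When $S$ is punctured, the disc surrounds the cusp at the end of
$b$. Put this cusp at $\infty$ in the upper half-plane, with stabilizer generated
by $\zeta\mapsto\zeta+1$. Some lift of $e$ then has both ends on vertical lifts of
$b$. These two lifts are distinct, as geodesics cannot meet twice, so they are a
non-zero integer apart. Hence a lift of $x$ is a semicircle of diameter greater
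than $1$. It crosses its translate by $1$, although $x$ is simple.

Now let $e,f$ be disjoint returns. If their ends alternate around $\partial D$,
then $c$ and $c'$ can be drawn to cross once, and Lemma \ref{basic}(2) applies.
Otherwise a regular neighbourhood $N$ of $b\cup e\cup f$ is a three-holed sphere
with at most one puncture. It contains $c$ and $c'$, so it lies in no small disc.
As $S$ is not a sphere with four or fewer punctures, some boundary curve of $N$ is
essential. This curve is disjoint from both $c$ and $c'$.
\end{proof}

\subsection{Surgery}

Given a return of one vertex of a geodesic, we look for a disjoint return of the
vertex two steps further on. If there is none, then we are already close to the
geodesic.

\begin{lem}\label{stop}
Let $x,w,z$ be a geodesic in $\mathcal{C}(S)$, let $e$ be a return of $x$, and let
$c$ be a closing of $e$. If no return of $z$ is disjoint from $e$, then
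$d_S(c,w)\leq 8$.
\end{lem}

\begin{proof}
If $z$ is disjoint from $e$, then it has no returns. It is then disjoint from
$b\cup e$, so $d_S(c,w)\leq 2$. Suppose instead that $z$ meets $e$. Since $D$ is
thin, the compact arc $e_0=e-\operatorname{int}D$ contains $z\cap e$ in its
interior. By hypothesis, each component of $z-e_0$ meets $b$ at most once.

Collapsing $e_0$ to a point turns these components into simple loops that meet only
at that point. We claim that one of the loops, or a concatenation of two, is
homotopic to a curve $u$. If no loop is essential, then each bounds a small disc.
Two of these discs cannot cover $S$, so they are nested or have disjoint interiors.
The maximal discs therefore form a wedge containing $z$. As $z$ is essential, at
least two maximal discs are punctured. A regular neighbourhood of these two is a
twice-punctured disc, and we take $u$ to be its boundary. This proves the claim.

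The curve $u$ can be drawn in a neighbourhood of $z\cup e_0$, so $d_S(u,w)\leq 1$.
It is homotopic to a closed path made of at most two components of $z-e_0$ and at
most two subarcs of $e_0$. Each of the components crosses $\partial D$ at most
twice. Each of the subarcs can be pushed off $e_0$ leaving at most one crossing.
Since $c$ is the union of $e_0$ and an arc of $\partial D$, we get $i(c,u)\leq 6$.
Thus $d_S(c,u)\leq 7$ by Lemma \ref{basic}(2).
\end{proof}

\begin{prop}\label{surgery}
Let $y$ be a curve disjoint from $b$. If $c$ is a closing of a return $e$ of a
curve $x$, then
\[
d_S(c,y)\leq d_S(x,y)+7 .
\]
\end{prop}

\begin{proof}
We induct on $n=d_S(x,y)$, which is positive because $x$ meets $b$. If $n=1$, then
$y$ is disjoint from $b\cup e$, so $d_S(c,y)\leq 1$. If $n\geq 2$, let $x,w,z$ be
the first three vertices of a geodesic from $x$ to $y$. Suppose $z$ has a return
disjoint from $e$, and let $c'$ be a closing of it. By Lemma \ref{close} and
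induction,
\[
d_S(c,y)\leq d_S(c,c')+d_S(c',y)\leq 2+(n-2)+7 .
\]
If $z$ has no such return, then Lemma \ref{stop} gives $d_S(c,y)\leq 8+(n-1)$.
\end{proof}

\section{The proof}

Fix a subsurface $Y$ and a component $\alpha$ of $\partial Y$.

\begin{lem}\label{ball}
If $d_S(x,y)\leq d_S(\alpha,y)-10$, then $d_Y(x,y)\leq 6$.
\end{lem}

\begin{proof}
Both $x$ and $y$ cross $\alpha$, being at distance at least $10$ from it. We may
assume $x\neq y$.

First we choose the stem. If $S$ is punctured, take an embedded arc in $S-y$ from a
puncture to $y$. If $S$ is closed, take an essential embedded arc in $S-y$ from $y$
to itself. Spin the arc around $y$ and pull it tight. The result is a simple
geodesic $\beta$ that is disjoint from $y$ and spirals onto it, so $\beta$ crosses
$\alpha$ infinitely often. Take two consecutive components $\beta_1,\beta_2$ of
$\beta-\alpha$, with $\beta_1$ running out the cusp if $S$ is punctured, and let
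$q\in\alpha$ be the point between them. Trim $\beta_1\cup\{q\}\cup\beta_2$ slightly
at each end that lies on $\alpha$, without losing any point of $x$. This gives a
stem $b$ that is disjoint from $y$ and meets $\alpha$ only at $q$.

Now $\alpha-q$ is a return, and $\alpha$ is a closing of it. Suppose that $x$ had a
return disjoint from $\alpha$, with closing $c$. Lemma \ref{close} and
Proposition \ref{surgery} would give
\[
d_S(\alpha,y)\leq d_S(\alpha,c)+d_S(c,y)\leq 2+d_S(x,y)+7,
\]
contrary to hypothesis. Therefore:
\begin{equation}\tag{$*$}\label{once}
\text{a subarc of $x$ whose interior is disjoint from $\alpha$ meets $b$ at most once.}
\end{equation}
It remains to read \eqref{once} in $\mathcal{AC}(Y)$.

Suppose $Y$ is not an annulus. One of $\beta_1,\beta_2$ contains a component $a$ of
$\beta\cap\operatorname{int}Y$ that ends at $q$. By \eqref{once}, $a$ crosses each
arc of $\pi_Y(x)$ at most once. If $a$ runs out the cusp, replace it by the
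frontier in $Y$ of a thin neighbourhood. In either case we have an essential arc of
$Y$ that is disjoint from $y$ and crosses each arc of $\pi_Y(x)$ at most twice. By
Lemma \ref{basic}, $d_Y(x,y)\leq 3+1$.

Suppose $Y$ is an annulus. Take $\tilde x\in\pi_Y(x)$ and $\tilde y\in\pi_Y(y)$,
and let $\tilde\beta$ be the lift of $\beta$ that crosses the core of $S_Y$ above
$q$. Each lift of $\alpha$ other than the core cuts off a closed half-plane, which
a geodesic can enter but not then leave. Let $R$ be the complement of all these
half-planes. Outside $R$, the line $\tilde\beta$ consists of at most two rays, each
contained in a half-plane, and $\tilde x$ meets each ray at most once. Inside $R$,
the line $\tilde\beta$ covers $\beta_1\cup\{q\}\cup\beta_2$, and $\tilde x$ meets
the preimage of $\alpha$ only on the core. So by \eqref{once} they meet at most once
in $R$ on each side of the core. Altogether $\tilde x$ crosses $\tilde\beta$ at most
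four times. Cutting $S_Y$ along $\tilde\beta$ leaves a convex region of
$\mathbb{H}^2$ containing $\tilde y$, in which each of the at most five pieces of
$\tilde x$ meets $\tilde y$ at most once. By Lemma \ref{basic}, $d_Y(x,y)\leq 5+1$.
\end{proof}

\begin{thm}\label{bgit}
Let $Y$ be a subsurface of $S$, and let $g$ be a geodesic in $\mathcal{C}(S)$ all
of whose vertices cut $Y$. Then $d_Y(g)\leq 32$.
\end{thm}

\begin{proof}
It is enough to bound $d_Y(\gamma_0,\gamma_n)$ for each finite subsegment
$\gamma_0,\dots,\gamma_n$ of $g$. Since
$n\leq d_S(\alpha,\gamma_0)+d_S(\alpha,\gamma_n)$, there is an integer
$m\in[0,n]$ with
\[
m\leq d_S(\alpha,\gamma_0)\qquad\text{and}\qquad n-m\leq d_S(\alpha,\gamma_n).
\]
Put $j=\max\{m-10,0\}$ and $k=\min\{m+10,n\}$. Either $j=0$, or Lemma \ref{ball}
applies with $x=\gamma_j$ and $y=\gamma_0$. In both cases
$d_Y(\gamma_0,\gamma_j)\leq 6$, and symmetrically $d_Y(\gamma_k,\gamma_n)\leq 6$.
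Every vertex from $\gamma_j$ to $\gamma_k$ cuts $Y$, so
$d_Y(\gamma_j,\gamma_k)\leq 20$ by Lemma \ref{basic}(1). Hence
$d_Y(\gamma_0,\gamma_n)\leq 6+20+6$.
\end{proof}

The same proof gives smaller bounds in two cases. If $Y$ is not an annulus, then
Lemma \ref{ball} holds with $4$ in place of $6$, and the bound becomes $28$. If $S$
is closed, then every loop in the proof of Lemma \ref{stop} is essential, because
geodesics form no bigons, and $c$ is isotopic to the union of $e$ with a subarc of
$b$. Taking $u$ to be a single loop gives $i(c,u)\leq 2$. By Euler characteristic,
two such curves cannot fill $S$, so $d_S(c,u)\leq 2$. The constants $8$, $7$ and
$10$ in Lemma \ref{stop}, Proposition \ref{surgery} and Lemma \ref{ball} drop to
$3$, $2$ and $5$, and the bound becomes $22$.

\end{document}
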